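\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\textbf{On the spreading of localized solutions of the discrete nonlinear Schr\"odinger equation. Lower bounds for data of any size.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is proved that a strongly localized solution of the discrete nonlinear Schr\"odinger (DNLS) equation with nonlinearity $\pm|q|^{2(p-1)}q$ is never completely self-trapped, however large it is. For every $p\ge2$ its exponential moments grow at exactly the rate of the linear lattice. For $p\ge5$ a positive number of particles escapes ballistically, and the moment of order $2d$ is bounded above and below by multiples of $t^{2d}$. For $p=4,3,2$ it is at least of order $t^{2d}$, $t^{2d-1/6-\epsilon}$, $t^{2d-2/3-\epsilon}$ along a sequence of times. All nonzero finitely supported data are covered, and the required decay rate is optimal up to an additive constant for large data. Similar bounds hold for generic data with power localization. On $\Z^D$ the two-sided law $t^{2d}$ holds whenever $(p-1)D>3$.
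\end{abstract}

\section{Introduction}

A pulse launched into a nonlinear lattice may disperse, or it may be held in place by its own intensity. The standard model of this competition, used for waveguide arrays and for condensates in optical lattices, is the DNLS equation
\begin{equation}\label{dnls}
i\dot q_n+\Delta q_n-\chi|q_n|^{2(p-1)}q_n=0,\qquad q_n(0)=a_n,\qquad n\in\Z .
\end{equation}
Here $\Delta q_n=q_{n+1}+q_{n-1}-2q_n$, $\chi=\pm1$, and $p\ge2$ is an integer. The number of particles $N=\sum|q_n|^2$ is conserved. Localization is measured by the moments
\[
Q_d(t)=\sum_n(1+n^2)^d|q_n(t)|^2,\qquad d\ge1 .
\]

Pacciani, Konotop and Perla Menzala \cite{PKP} proved that if $Q_d(0)<\infty$, then (\ref{dnls}) has a unique global solution and $Q_d(t)\le Q_d(0)e^{Ct}$. The existence theory has been extended to exponential and more general weights \cite{KY,NP} and to growing data \cite{V}. The classical argument of Radin and Simon \cite{RS}, recalled below, replaces $e^{Ct}$ by $C(1+t)^{2d}$.

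These upper bounds do not tell whether localization is uniform in time. It is uniform for intrinsic localized modes \cite{MA}. Small data disperse when $p$ is large enough \cite{SK,MP}. For a large pulse the conservation laws forbid complete dispersion \cite{KEDS,KKFA}. Computations with single-site data show a self-trapping transition \cite{MT}, together with a mean square width that keeps growing \cite{JHR}. We know of no earlier proof that the moments of a general large, finitely supported pulse are even unbounded. Our aim is to bound them from below without any smallness assumption, and to find their exact order for $p\ge5$.

The closest earlier results are unique continuation theorems. Escauriaza, Kenig, Ponce and Vega \cite{EKPV} showed that a solution of the continuous equation vanishes if it stays, for all $t\ge0$, under a fixed or travelling profile with a large exponential decay rate. On the lattice, decay like $e^{-C|n|\log|n|}$ at two times, with $C$ large, forces a solution to vanish \cite{JLMP,FV}. Here fast decay is assumed only at $t=0$, and only on one side. The conclusion is a lattice counterpart of the channels of energy of Duyckaerts, Kenig and Merle \cite{DKM} for nonlinear waves.

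Section~\ref{sec:main} contains the statements. Exponential moments are treated in Section~\ref{sec:exp} and power moments in Section~\ref{sec:ball}. Section~\ref{sec:gen} covers multidimensional lattices, dissipation and saturable nonlinearity. The Conclusion says what remains open.

\section{Statement of the problem and main results}\label{sec:main}

Put $\sigma=p-1$ and $r=2\sigma+1$. After multiplying $q$ by $e^{2it}$, we can write (\ref{dnls}) as
\begin{equation}\label{eq}
\dot q=iHq-iF(q),\qquad (Hq)_n=q_{n+1}+q_{n-1},\qquad F(q)_n=\chi|q_n|^{2\sigma}q_n .
\end{equation}
This is a locally Lipschitz differential equation in $\ell^2$ that conserves the norm $\|\cdot\|$. Its solutions are therefore global and depend continuously on $a$. With $\hat f(\xi)=\sum f_ne^{-in\xi}$, the group $U(t)=e^{itH}$ has multiplier $e^{2it\cos\xi}$ and group velocity $2\sin\xi$. We use the estimates of \cite{SK}:
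\begin{equation}\label{str}
\|U(t)f\|_{\ell^\infty}\le C(1+|t|)^{-1/3}\|f\|_{\ell^1},\qquad
\|U(t)f\|_{L^6(\mathbb R;\ell^\infty)}\le C\|f\| .
\end{equation}

For a real weight $w_n$,
\begin{equation}\label{flux}
\frac{d}{dt}\sum w_n|q_n|^2=2\sum(w_{n+1}-w_n)\Im(\bar q_nq_{n+1}).
\end{equation}
Unbounded weights are handled by truncation. Taking $w_n=(1+n^2)^d$ and using H\"older's inequality gives $\dot Q_d\le CN^{1/(2d)}Q_d^{1-1/(2d)}$, hence
\begin{equation}\label{upper}
Q_d(t)\le C(1+t)^{2d}.
\end{equation}
Taking $w_n=e^{2\mu n}$ with $\mu\ge0$ gives
\begin{equation}\label{Eup}
E_\mu(t)\le E_\mu(s)\,e^{2|t-s|\sinh\mu},\qquad\text{where } E_\mu(t)=\|e^{\mu n}q(t)\| .
\end{equation}

We call $a\in\ell^2$ \emph{strongly localized} if
\begin{equation}\label{S}
a\ne0\quad\text{and}\quad E_{\mu_*}(0)<\infty\quad\text{for some $\mu_*$ with } e^{\mu_*}\ge C_*(1+N^{\sigma}).
\end{equation}
The absolute constant $C_*$ is fixed in Lemma~\ref{lem:notlin}. Every nonzero finitely supported datum is strongly localized. The number of particles ahead of the point $vt$ is denoted by
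\[
m(v,t)=\sum_{n>vt}|q_n(t)|^2,\qquad\text{so that}\quad Q_d(t)\ge(vt)^{2d}m(v,t)\quad(v>0).
\]

\begin{theorem}\label{thm:exp}
(Exponential moments) Let $p\ge2$ and let $a$ satisfy (\ref{S}). Then
\[
\lim_{t\to\infty}\frac1t\log E_\mu(t)=2\sinh\mu\qquad\text{for } 0<\mu<\mu_* .
\]
\end{theorem}

For $p\le4$ put $\kappa_p=1/\sigma-1/3$. Thus $\kappa_2=2/3$, $\kappa_3=1/6$ and $\kappa_4=0$.

\begin{theorem}\label{thm:ball}
(Ballistic spreading) Let $a$ satisfy (\ref{S}) and let $0<v<2$.
\begin{enumerate}
\item[(i)] If $p\ge5$, then $\liminf_{t\to\infty}m(v,t)>0$. Consequently, if $Q_d(0)<\infty$, there are $c,C>0$ with
\[
c\,t^{2d}\le Q_d(t)\le C\,t^{2d}\qquad\text{for all } t\ge1 .
\]
\item[(ii)] If $p=4$, then $\limsup_{t\to\infty}m(v,t)>0$.
\item[(iii)] If $p=2$ or $3$, then $\limsup_{t\to\infty}t^\kappa m(v,t)=\infty$ for every $\kappa>\kappa_p$.
\end{enumerate}
In particular, $\sup_{t\ge0}Q_d(t)=\infty$ for all $p\ge2$ and $d\ge1$.
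\end{theorem}

Let $\ell^2_d$ be the Hilbert space of data with $Q_d(0)<\infty$, which is the class of \cite{PKP}.

\begin{theorem}\label{thm:gen}
(Generic data) If $p\ge5$, the two-sided bound in (i) holds for all $a$ in an open dense subset of $\ell^2_d$. If $p\le4$, then for all $a$ in a dense $G_\delta$ subset of $\ell^2_d$ one has $\limsup_{t\to\infty}t^{\kappa-2d}Q_d(t)=\infty$ for every $\kappa>\kappa_p$.
\end{theorem}

Condition (\ref{S}) is optimal for large $N$, apart from the value of $C_*$. To see this we use the anticontinuum construction of \cite{MA}. For real $y$, the function $q=e^{-i\chi\Omega t}\Omega^{1/(2\sigma)}y$ solves (\ref{eq}) if $y_n^r-y_n=\chi\Omega^{-1}(Hy)_n$. For large $\Omega$ the implicit function theorem gives such a $y$, with $y\to\delta_0$ in $\ell^2$ as $\Omega\to\infty$. Hence $N^\sigma/\Omega\to1$. For $n\neq0$ we have $|y_n|\le2\Omega^{-1}(|y_{n+1}|+|y_{n-1}|)$, so $|y_n|\le2(4/\Omega)^{|n|}$. This solution does not spread, yet it satisfies (\ref{S}) with $1/5$ in place of $C_*$.

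\section{Proof of the theorem on exponential moments}\label{sec:exp}

Assume (\ref{S}). For $\zeta=\mu-i\xi$ with $0<\mu<\mu_*$, put
\[
\Phi(t,\zeta)=\sum q_n(t)e^{\zeta n},\qquad \Psi(t,\zeta)=\sum F(q(t))_ne^{\zeta n}.
\]
These functions are holomorphic in $\zeta$, and
\begin{equation}\label{Phi}
\partial_t\Phi=2i\cosh\zeta\;\Phi-i\Psi,\qquad \Re(2i\cosh\zeta)=2\sinh\mu\sin\xi .
\end{equation}
The embedding $\ell^2\subset\ell^r$ and the Cauchy--Schwarz inequality give, for small $\eta>0$,
\begin{equation}\label{Psi}
|\Psi(t,\zeta)|\le E_{\mu/r}(t)^r,\qquad
\sum|q_n|e^{\mu n}\le C_\eta\,(E_{\mu-\eta}+E_{\mu+\eta}).
\end{equation}
Also, $E_\mu(t)^2$ is the mean of $|\Phi(t,\mu-i\xi)|^2$ over $\xi$. Define
\[
\Lambda(\mu)=\limsup_{t\to\infty}t^{-1}\log E_\mu(t).
\]
The function $\log E_\mu(t)$ is convex in $\mu$. So $\Lambda$ is convex, and $\log E_\mu(t)\le t\Lambda(\mu)+o(t)$ locally uniformly on $(0,\mu_*)$. By (\ref{Eup}), $|\Lambda(\mu)|\le2\sinh\mu$.

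We shall see that $\Lambda$ is either $2\sinh\mu$ or linear. The next two lemmas exclude the linear case. The first uses a test function with many controlled derivatives, in the manner of the Ehrenpreis cutoffs \cite[Sec.~8.4]{H}.

\begin{lemma}\label{lem:div}
There are absolute constants $\varepsilon\in(0,1/4)$ and $T_1$ with the following property. If $T\ge T_1$ and $\lambda_0\in\mathbb C$, there are no functions $g(s,z)$, $h(s,z)$, continuous for $|s|\le T$, $|z|\le1$ and holomorphic in $|z|<1$, such that
\begin{gather*}
\partial_sg=(\lambda_0+z)g+h,\qquad g(0,0)=1,\\
|g(s,0)|\le e^{\varepsilon s^2/T},\qquad |g(s,z)|\le e^{\varepsilon T},\qquad |h(s,z)|\le\varepsilon e^{\varepsilon s^2/T}.
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that $g,h$ exist. The constants $c,C$ in this proof are absolute. Multiplying by $e^{-is\Im\lambda_0}$, we may assume that $\lambda_0$ is real. Let $g_j(s),h_j(s)$ be the Taylor coefficients in $z$. By Cauchy's inequalities they obey the bounds stated for $g(s,z)$ and $h(s,z)$. Moreover,
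\[
g_0'=\lambda_0g_0+h_0,\qquad g_{j-1}=(\partial_s-\lambda_0)g_j-h_j\quad(j\ge1).
\]
The function $|g_0|e^{-\varepsilon s^2/T}$ has a maximum at $0$, so $\Re g_0'(0)=0$ and $|\lambda_0|\le\varepsilon$. It follows that
\begin{equation}\label{g0}
|g_0(s)-1|\le2\varepsilon|s|e^{\varepsilon s^2/T}.
\end{equation}

Take $\theta\in C_c^1(-T,T)$ with $0\le\theta\le1$, $|\theta'|\le2$, and $\theta=1$ for $|s|\le T-1$. Then
\[
\theta g_{j-1}=(\partial_s-\lambda_0)(\theta g_j)-\tilde h_j,\qquad \tilde h_j=\theta h_j+\theta'g_j .
\]
If $T$ is large in terms of $\varepsilon$, then $|\tilde h_j|\le2\varepsilon e^{s^2/(2T)}$.

Consider the entire function
\[
K(s)=\Big(\frac{\sin(s/240)}{s/240}\Big)^4e^{-s^2/T}.
\]
Let $s$ be real, $|u|=R$ and $x=s+\Re u$. Since $s^2/2\le x^2+(\Re u)^2$,
\[
|K(s+u)|\,e^{s^2/(2T)}\le C(1+|x|)^{-4}e^{R/60+R^2/T}.
\]
Let $1\le j\le l:=\lfloor T/1800\rfloor$ and $R=30j$. Cauchy's formula on the circle $|u|=R$ gives
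\[
\int|K^{(j)}(s)|e^{s^2/(2T)}ds\le Cj!\,(30j)^{-j}e^{j}\le C\,10^{-j}.
\]
The last bound also holds for $j=0$. Therefore $K_j=(-\partial_s-\lambda_0)^jK$ satisfies
\[
\int|K_j|e^{s^2/(2T)}ds\le C(1/10+\varepsilon)^j\le Ce^{-j},\qquad 0\le j\le l .
\]
Integrating by parts $l$ times, we get
\[
\Big|\int K\theta g_0\Big|=\Big|\int K_l\,\theta g_l-\sum_{j=1}^l\int K_{j-1}\tilde h_j\Big|\le Ce^{\varepsilon T-l}+C\varepsilon .
\]
On the other hand, $K\ge0$ on the real line, so (\ref{g0}) gives $\Re\int K\theta g_0\ge c-C\varepsilon$ with $c>0$. This is a contradiction if $\varepsilon$ is small and $T$ is large.
\end{proof}

\begin{lemma}\label{lem:notlin}
Let $C_*=10e^2/\varepsilon$. If (\ref{S}) holds, there is no $c\in\mathbb R$ such that $\Lambda(\mu)=c\mu$ on $(0,\mu_*)$.
\end{lemma}

\begin{proof}
Suppose there is such a $c$. Then $|c|\le2$. Fix $\mu=\mu_*-2$ and $\rho=e^\mu/10$, so that $\rho\ge4$ and $N^\sigma/\rho\le\varepsilon$. The second bound in (\ref{Psi}) and convexity give
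\begin{equation}\label{crude}
|\Phi(t,\zeta)|\le\exp\big(ct\Re\zeta+o(t)\big)\qquad\text{uniformly for } |\Re\zeta-\mu|\le1 .
\end{equation}

We first select a time. Let $M(t)=\max_\xi|\Phi(t,\mu-i\xi)|\ge E_\mu(t)$. There is a sequence $T\to\infty$ along which $\log M(T)=c\mu T+o(T)$. Let $t_0$ maximize
\[
\log M(t)-c\mu t-\varepsilon(t-T)^2/T\qquad\text{on }[0,2T].
\]
Comparing with $t=T$ and using (\ref{crude}), we find $t_0=T+o(T)$ and $\log M(t_0)=c\mu t_0+o(T)$. Define $x_0$, $w$ and $x(s)$ by
\[
M(t_0)=N^{1/2}e^{\mu x_0},\qquad w=c+\frac{2\varepsilon(t_0-T)}{\mu T},\qquad x(s)=x_0+ws .
\]
For large $T$ and $|s|\le T/2$ we have $|w|\le3$ and $x(s)=c(t_0+s)+o(T)$. Maximality gives
\begin{equation}\label{touch}
E_\mu(t_0+s)\le M(t_0+s)\le N^{1/2}e^{\mu x(s)+\varepsilon s^2/T}.
\end{equation}
Interpolate $E_{\Re\zeta/r}$ between $E_0=N^{1/2}$ and $E_\mu$. Then (\ref{Psi}) and (\ref{touch}) yield
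\begin{equation}\label{source}
|e^{-\zeta x(s)}\Psi(t_0+s,\zeta)|\le N^{r/2}e^{2\varepsilon s^2/T}\qquad\text{for }|\Re\zeta-\mu|\le1 .
\end{equation}

Next we change variables. Choose $\zeta_0$ with $\Re\zeta_0=\mu$ and $|\Phi(t_0,\zeta_0)|=M(t_0)$. Put $\lambda(\zeta)=2i\cosh\zeta-w\zeta$. Let $|z|\le1$. On the circle $|\zeta-\zeta_0|=1/2$, the function $ie^{\zeta_0}(e^{\zeta-\zeta_0}-1)$ has modulus at least $e^\mu/3$. It differs from $\lambda(\zeta)-\lambda(\zeta_0)-\rho z$ by at most $2+\rho<e^\mu/3$. By Rouch\'e's theorem, the equation $\lambda(\zeta)=\lambda(\zeta_0)+\rho z$ has exactly one root $\zeta(z)$ inside the circle. This root is simple, so it is holomorphic in $z$, and $\zeta(0)=\zeta_0$.

With $\zeta=\zeta(z)$ and $B=e^{-\zeta_0x_0}\Phi(t_0,\zeta_0)$, set
\[
g(\rho s,z)=\frac{e^{-\zeta x(s)}\Phi(t_0+s,\zeta)}{B},\qquad
h(\rho s,z)=\frac{-ie^{-\zeta x(s)}\Psi(t_0+s,\zeta)}{\rho B}.
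\]
By (\ref{Phi}), these functions solve the equation of Lemma~\ref{lem:div} with $\lambda_0=\lambda(\zeta_0)/\rho$ and with $T'=\rho T/2$ in place of $T$. Note that $|B|=N^{1/2}$ and $2s^2/T\le(\rho s)^2/T'$. For large $T$ the three bounds of that lemma follow from (\ref{touch}), (\ref{crude}) and (\ref{source}), respectively. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $\Lambda_r(\mu)=r\Lambda(\mu/r)$. This function is continuous on $(0,\mu_*)$, and $|\Lambda_r(\mu)|\le2r\sinh(\mu/r)<2\sinh\mu$. The set
\[
\mathcal O=\{\mu-i\xi:\ 0<\mu<\mu_*,\ |\xi-\pi/2|<\pi,\ 2\sinh\mu\sin\xi>\Lambda_r(\mu)\}
\]
is open. It is connected, since for each $\mu$ its section is an interval containing $\xi=\pi/2$. By (\ref{Phi}) and (\ref{Psi}), the limit
\[
\mathcal A(\zeta)=\lim_{t\to\infty}e^{-2it\cosh\zeta}\Phi(t,\zeta)
=\Phi(0,\zeta)-i\int_0^\infty e^{-2is\cosh\zeta}\Psi(s,\zeta)\,ds
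\]
exists locally uniformly on $\mathcal O$ and is holomorphic there.

Suppose that $\mathcal A\equiv0$. Fix $\mu$ and $\eta>0$. Where $2\sinh\mu\sin\xi\ge\Lambda_r(\mu)+2\eta$, we have
\[
\Phi(t,\zeta)=i\int_t^\infty e^{2i(t-s)\cosh\zeta}\Psi(s,\zeta)\,ds .
\]
For the other $\xi$ we integrate (\ref{Phi}) from $0$. In both cases $|\Phi|\le C(1+t)e^{(\Lambda_r(\mu)+2\eta)t}$, uniformly in $\xi$. Hence $\Lambda(\mu)\le r\Lambda(\mu/r)$. Since $\Lambda$ is convex and $\Lambda(0)=0$, the ratio $\Lambda(\mu)/\mu$ is nondecreasing. It is therefore constant on every interval $[\mu/r,\mu]$, and so on $(0,\mu_*)$. This contradicts Lemma~\ref{lem:notlin}.

Thus the zeros of $\mathcal A$ are isolated. For each $\mu$ there are intervals of $\xi$, arbitrarily close to $\pi/2$, on which $|\mathcal A(\mu-i\xi)|$ has a positive lower bound. Plancherel's identity gives $\liminf t^{-1}\log E_\mu(t)\ge2\sinh\mu$. The reverse bound is (\ref{Eup}).
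\end{proof}

\section{Ballistic spreading of solutions}\label{sec:ball}

For a speed $v$ and a time interval $I$, define
\[
b(v,t)=\sup_{n>vt}|q_n(t)|,\qquad J(v;I)=\int_Ib(v,t)^{2\sigma}dt .
\]
Like $m(v,t)$, both are nonincreasing in $v$. We first show that $m(v,t)$ cannot decay faster than all powers of $t$. We then show that it would do so if Theorem~\ref{thm:ball} failed.

\subsection{Exclusion of rapid decay}

The following proof uses the two-time weighted estimate of Kenig, Ponce and Vega \cite{KPV}, in a form adapted to a moving weight. The weight is a lattice substitute for the Appell transformation used in \cite{EKPV2}.

\begin{lemma}\label{lem:rapid}
Let $p\ge2$, $0<v_0<2$, and assume (\ref{S}). Then it is impossible that $m(v_0,t)=O(t^{-k})$ for every $k$.
\end{lemma}

\begin{proof}
Suppose otherwise. Since $b^2\le m$, there is $t_1$ with $J(v_0;[t_1,\infty))\le1/2$. Choose $v\in(v_0,2)$, and then $\mu_0\in(0,1)$ with $v\sinh\mu_0<2\mu_0$. For large $T$ let $R=2(\log T)/(v-v_0)$, and define
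\[
\coth\mu(t)=\coth\mu_0+\frac tR,\qquad
\alpha(t)=\frac{R}{\sinh\mu(t)},\qquad
x(t)=vR\Big(\frac1{\mu(t)}-\frac1{\mu_0}\Big).
\]
Then $\dot\mu=-R^{-1}\sinh^2\mu<0$, and
\begin{equation}\label{rel}
\dot\alpha=\cosh\mu,\qquad \alpha\dot\mu=-\sinh\mu,\qquad \dot x=v\,\frac{\sinh^2\mu}{\mu^2}\ge v .
\end{equation}
From $1/\mu\le\coth\mu\le1+1/\mu$ we also get
\begin{equation}\label{mub}
\tfrac12\min(\tanh\mu_0,R/t)\le\mu(t)\le R/t .
\end{equation}

Put $f_n=e^{\mu(n-x)}q_n$, $G_n=e^{\mu(n-x)}F(q)_n$ and $\beta=vR/\mu_0$. Let $(Xf)_n=nf_n$ and $(Wf)_n=i(f_{n-1}-f_{n+1})$. Since $0<\mu<1<\mu_*$, we have $Xf\in\ell^2$, and
\[
\dot f=\dot\mu(X+\beta)f+i\cosh\mu\,Hf+\sinh\mu\,Wf-iG .
\]
The operator $W=i[X,H]$ commutes with $H$, so $U(-\alpha)XU(\alpha)=X+\alpha W$. By (\ref{rel}), the function $g=U(-\alpha)f$ solves the diagonal equation
\[
\dot g=\dot\mu(X+\beta)g-iU(-\alpha)G .
\]
Solve it forward from $t_1$ for $n\ge-\beta$, and backward from $T$ for $n<-\beta$. Both propagators are contractions. Hence
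\begin{equation}\label{carl}
\sup_{[t_1,T]}\|f\|\le\|f(t_1)\|+\|f(T)\|+\int_{t_1}^T\|G(s)\|\,ds .
\end{equation}

We bound the right side uniformly in $T$. First, $\|f(t_1)\|\le N^{1/2}+E_1(t_1)$. Next, split $f(T)$ at $n=vT$ and $n=5T$. For large $T$ we have $\mu(T)\le R/T\le1/2$, so
\[
\|f(T)\|\le N^{1/2}+e^{5R}m(v,T)^{1/2}+e^{-5T/2}E_1(T)\le C .
\]
Here we used that $e^{5R}$ is a fixed power of $T$, and that $2\sinh1<5/2$. Finally, splitting at $n=v_0s$ gives
\[
\|G(s)\|\le b(v_0,s)^{2\sigma}\|f(s)\|+N^{r/2}e^{-(v-v_0)s\mu(s)} .
\]
The integral of the first term is absorbed by the left side of (\ref{carl}). By (\ref{mub}), the integral of the second is at most $C+CTe^{-(v-v_0)R/2}\le C$.

Thus $\|f(t)\|\le C$ on $[t_1,T]$. Fix $t$ and let $T\to\infty$. Then $\mu(t)\to\mu_0$ and $x(t)\to vt\sinh^2\mu_0/\mu_0^2$. By Fatou's lemma,
\[
E_{\mu_0}(t)\le C\exp\big(vt\sinh^2\mu_0/\mu_0\big),\qquad t\ge t_1 .
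\]
This rate is less than $2\sinh\mu_0$, contrary to Theorem~\ref{thm:exp}.
\end{proof}

\subsection{Estimates ahead of a moving point}

In this subsection we assume only that
\begin{equation}\label{A}
\sum\big(1+\max(n,0)\big)|a_n|^2\le A .
\end{equation}
Constants depend only on $A$ and $p$ unless indicated.

Following the incoming/outgoing method of Enss \cite{E}, we propagate slow waves from the past and fast waves from the future. Let $0<v<v+\gamma<2$. Fix a smooth monotone $\psi$ equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Let $P_+$ be the Fourier multiplier $\psi((2\sin\xi-v)/\gamma)$, and let $P_-=1-P_+$. For $t_1\le t\le t_2$,
\begin{equation}\label{enss}
\begin{split}
q(t)={}&U(t-t_1)P_-q(t_1)-i\int_{t_1}^tU(t-s)P_-F(q(s))\,ds\\
&+U(t-t_2)P_+q(t_2)+i\int_t^{t_2}U(t-s)P_+F(q(s))\,ds .
\end{split}
\end{equation}
Let $t\ge1$ and $s\ge0$. Take the sign $+$ if $s\ge t$ and the sign $-$ if $s\le t$. We claim that for every integer $k\ge1$,
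\begin{equation}\label{ker}
\big\|\one_{n>(v+\gamma)t}\,U(t-s)P_\pm\,\one_{n\le vs+\gamma t/6}\big\|_{\ell^2\to\ell^2}\le C_k\gamma^{-2k-2}\max(s,t)^{-k}.
\end{equation}

Indeed, the kernel from the site $l$ to the site $n$ is an oscillatory integral with phase $(n-l)\xi+2(t-s)\cos\xi$. Write $\tau=\max(s,t)$. On the support of the multiplier, the derivative of the phase is at least
\[
\omega=\gamma\tau/6+\big(n-(v+\gamma)t\big)+\big(vs+\gamma t/6-l\big).
\]
Its higher derivatives are at most $2\tau\le12\omega/\gamma$ in modulus, and the $j$th derivative of the multiplier is $O(\gamma^{-j})$. After $k+1$ integrations by parts, the kernel is bounded by $C_k(\gamma\omega)^{-k-1}$. The Hilbert--Schmidt norm is then at most $C_k\tau(\gamma^2\tau)^{-k-1}$, which proves (\ref{ker}).

\begin{lemma}\label{lem:ext}
For $I=[t_1,t_2]$ with $t_1\ge1$,
\[
\|b(v+\gamma,\cdot)\|_{L^6(I)}\le C\big(1+J(v;I)\big)\sup_Im(v,\cdot)^{1/2}+C\gamma^{-8}/t_1 .
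\]
\end{lemma}

\begin{proof}
In (\ref{enss}), split $q(t_1)$, $q(t_2)$ and $F(q(s))$ at the sites $vt_1$, $vt_2$ and $vs$. By (\ref{ker}) with $k=3$, the left parts contribute at most $C\gamma^{-8}t^{-2}$ to $b(v+\gamma,t)$. For the right parts use (\ref{str}), Minkowski's inequality, $\|P_\pm\|\le1$, and
\begin{equation}\label{Fext}
\|\one_{n>vs}F(q(s))\|\le b(v,s)^{2\sigma}m(v,s)^{1/2}.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:fill}
Let $p\ge4$. There is $\eta=\eta(A,p)\in(0,1)$ with the following property. Let $0<v_0<v<2$ and $t_0\ge1$. Suppose that for all $t\ge t_0$,
\[
b(v_0,t)\le\eta\quad(\text{if }p\ge5),\qquad m(v_0,t)\le\eta\quad(\text{if }p=4).
\]
Then $\int_0^\infty b(v,t)^6dt\le C(A,p,v-v_0,t_0)$. In particular, $J(v;[0,\infty))<\infty$.
\end{lemma}

\begin{proof}
Fix $T$ and put $f(u)=J(u;[0,T])\le A^\sigma T$. Let $v_0\le u<u+\gamma\le v$ and $\tau=t_0+\gamma^{-8}/\eta$. If $\tau<T$, divide $[\tau,T]$ into at most $f(u)+1$ intervals $I$ with $J(u;I)\le1$. On each of them Lemma~\ref{lem:ext} gives
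\[
J(u+\gamma;I)\le C\eta^{2\sigma-6}\quad(p\ge5),\qquad J(u+\gamma;I)\le C\eta^3\quad(p=4).
\]
Choose $\eta$ so that these bounds are at most $2^{-9}$. Then
\[
f(u+\gamma)\le2^{-9}f(u)+1+A^\sigma\tau .
\]
We finish with the iteration of Giaquinta and Giusti \cite{GG}. For $u_l=v_0+2^{-l-1}(v-v_0)$ we have $f(u_l)\le2^{-9}f(u_{l+1})+C'2^{8l}$, where $C'=C'(A,p,v-v_0,t_0)$. Since $f$ is bounded, it follows that $f(u_0)\le2C'$, for every $T$. One more application of Lemma~\ref{lem:ext}, with the speeds $u_0$ and $v$, gives the claim.
\end{proof}

For $p\ge5$ the hypothesis of this lemma always holds near the maximal speed. The proof starts from an almost monotone weighted norm, of the kind used by Martel and Merle \cite{MM}.

\begin{lemma}\label{lem:front}
Let $p\ge5$ and $\eta>0$. There are $v_0\in(0,2)$ and $t_0$, depending only on $A,p,\eta$, such that $b(v_0,T)\le\eta$ for all $T\ge t_0$.
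\end{lemma}

\begin{proof}
Let $\delta>0$ be small and let $T$ be large in terms of $\delta$. Put $(\nabla q)_n=q_{n+1}-iq_n$, so that
\[
2\Im(\bar q_nq_{n+1})=|q_n|^2+|q_{n+1}|^2-|(\nabla q)_n|^2 .
\]
Take a smooth $w_0$ with $0\le w_0'\le1$, $w_0=0$ on $(-\infty,-2]$, and $w_0'=1$ on $[-1,\infty)$. Set $w(x)=\delta T\,w_0(x/(\delta T))$ and $Z(t)=\sum w(n-2t)|q_n|^2$. Then $Z\ge0$ and $Z(0)\le A(1+2\delta T)$. Since $|w(x+1)-w(x-1)-2w'(x)|\le C(\delta T)^{-2}$, identity (\ref{flux}) gives
\[
\dot Z\le C(\delta T)^{-2}-\sum_{n\ge2t-\delta T}|(\nabla q)_n|^2 .
\]
So there is a time $t_1\in[0,T]$ at which the last sum is at most $C\delta$.

Let $f=\one_{n\ge2t_1-\delta T}\,q(t_1)$. By telescoping, every $y\in\ell^2$ satisfies
\[
|y_n|^2\le2\|y\|\Big(\sum_{l\ge n}|(\nabla y)_l|^2\Big)^{1/2}.
\]
Applied to $q(t_1)$, this controls the jump of $f$ and gives $\|\nabla f\|^2\le C\delta^{1/2}$. Applied to $U(t)f$, it then gives $\|U(t)f\|_{\ell^\infty}\le C\delta^{1/8}$, because $\nabla$ commutes with $U(t)$. Since $2\sigma>6$, interpolation with (\ref{str}) shows that $U(t)f$ has norm at most $C\delta^{c}$ in $L^{2\sigma}\ell^\infty\cap L^\infty\ell^\infty$, for some $c>0$.

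Let $\tilde q$ solve (\ref{eq}) with $\tilde q(t_1)=f$, and let $Y(t)$ be its norm in that space over $[t_1,t]$. Duhamel's formula gives $Y\le C\delta^c+CY^{2\sigma}$. By continuity, we can fix $\delta$ so small that $Y\le\min(1,\eta/2)$ for all $t$. In particular,
\[
\|\tilde q(T)\|_{\ell^\infty}\le\eta/2,\qquad \int_{t_1}^T\|\tilde q\|_{\ell^\infty}dt\le T^{1-1/(2\sigma)} .
\]

It remains to estimate $z=q-\tilde q$. Since $|q_n|^{2\sigma}|z_n|^2$ is real,
\[
\big|\Im\big(\bar z_n(F(q)-F(\tilde q))_n\big)\big|
\le\big||q_n|^{2\sigma}-|\tilde q_n|^{2\sigma}\big|\,|\tilde q_n||z_n|\le C|\tilde q_n||z_n|^2 .
\]
Also, $z(t_1)$ is supported in $n<2t_1-\delta T$. The computation leading to (\ref{Eup}) therefore gives, for $\mu>0$,
\[
\|e^{\mu(n-2t_1+\delta T)}z(T)\|\le N^{1/2}\exp\big(2(T-t_1)\sinh\mu+CT^{1-1/(2\sigma)}\big).
\]
Fix $\mu$ with $2(\sinh\mu-\mu)\le\mu\delta/4$. For $n>(2-\delta/2)T$ we obtain
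\[
|z_n(T)|\le N^{1/2}\exp\big(-\mu\delta T/4+CT^{1-1/(2\sigma)}\big)\le\eta/2
\]
when $T$ is large. Thus $v_0=2-\delta/2$ works.
\end{proof}

\subsection{The radiation does not vanish}

Let $\mathcal T_v$ be the set of $\varphi$ such that $\hat\varphi$ is smooth with compact support in the arc $\{2\sin\xi>v\}$. For such $\varphi$, integration by parts gives $\|\one_{n\le vt}U(t)\varphi\|=O(t^{-k})$ for all $k$. Moreover,
\begin{equation}\label{dR}
\frac d{dt}\langle q(t),U(t)\varphi\rangle=-i\langle F(q(t)),U(t)\varphi\rangle .
\end{equation}
If $J(v;[0,\infty))<\infty$, the right side is integrable by (\ref{Fext}). In that case
\begin{equation}\label{rad}
\mathcal R_\varphi(a)=\lim_{t\to\infty}\langle q(t),U(t)\varphi\rangle\ \text{ exists, and }\
|\mathcal R_\varphi(a)|^2\le\|\varphi\|^2\liminf_{t\to\infty}m(v,t).
\end{equation}

\begin{lemma}\label{lem:rad}
Assume (\ref{S}), $0<v<2$ and $J(v;[0,\infty))<\infty$. If $p\le3$, assume also that $J(v;[t,\infty))=O(t^{-c})$ for some $c>0$. Then $\mathcal R_\varphi(a)\ne0$ for some $\varphi\in\mathcal T_v$.
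\end{lemma}

\begin{proof}
Suppose that all these limits vanish. Constants may now depend on the solution. Write $\bar m(u,t)=\sup_{s\ge t}m(u,s)$ and $\bar J(u,t)=J(u;[t,\infty))$.

Let $v\le u<u+\gamma<2$ and $t\ge1$. Use (\ref{enss}) with $u$ in place of $v$, with $t_1=\gamma t/60$, and let $t_2\to\infty$. Each component of $U(t-t_2)P_+q(t_2)$ tends to zero, because $U(-t)P_+\delta_n\in\mathcal T_v$. By (\ref{Eup}) with $\mu=1$,
\[
\|\one_{n>\gamma t/6}\,q(t_1)\|\le Ce^{-\gamma t/8},
\]
and the rest of $q(t_1)$ is covered by (\ref{ker}). Estimate the two integrals by (\ref{ker}) and (\ref{Fext}). Fatou's lemma gives
\begin{equation}\label{boot}
\bar m(u+\gamma,t)^{1/2}\le\bar J(u,\gamma t/60)\,\bar m(u,\gamma t/60)^{1/2}+C_k\gamma^{-2k-4}t^{-k}.
\end{equation}
We could write $\bar m$ on the left because the right side is nonincreasing in $t$.

Fix $v'\in(v,2)$ and let $u_*=(v+v')/2$. We claim that $\bar J(u_*,t)=O(t^{-c})$ for some $c>0$. For $p\le3$ this follows from the hypothesis. For $p\ge4$, Lemma~\ref{lem:ext} and (\ref{boot}) with $k=1$ give, when $u+2\gamma<2$,
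\[
\bar J(u+2\gamma,t)\le C\big(\bar J(u,\gamma t/60)+\gamma^{-8}/t\big)^6 .
\]
Put $\gamma_l=2^{-l-3}(v'-v)$, $u_0=v$, $u_{l+1}=u_l+2\gamma_l$ and $\tau_{l+1}=\tau_l^2$. Then $u_l$ increases to $u_*$. Take $\tau_0$ so large that $\tau_l\ge\max(60/\gamma_l,\gamma_l^{-8})$ for all $l$. The numbers $y_l=\bar J(u_l,\tau_l)+1/\tau_l$ then satisfy $y_{l+1}\le Cy_l^2$, with $C$ independent of $\tau_0$. Increasing $\tau_0$, we arrange $Cy_0\le1/2$. Then $Cy_l\le2^{-2^l}$. Since $\tau_l=\tau_0^{2^l}$, monotonicity of $\bar J$ proves the claim.

Now apply (\ref{boot}) $l$ times with $\gamma=(v'-u_*)/l$. The result is $\bar m(v',t)^{1/2}=O(t^{-lc})$. Since $l$ is arbitrary, this contradicts Lemma~\ref{lem:rapid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
(i) It suffices to treat $v$ close to $2$. For such $v$, Lemmas~\ref{lem:fill} and \ref{lem:front} give $J(v;[0,\infty))<\infty$. Lemma~\ref{lem:rad} and (\ref{rad}) then give $\liminf m(v,t)>0$. The upper bound on $Q_d$ is (\ref{upper}).

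(ii) Suppose that $m(v,t)\to0$, and take $v'\in(v,2)$. Lemma~\ref{lem:fill} gives $J(v';[0,\infty))<\infty$. By (\ref{rad}), $\mathcal R_\varphi(a)=0$ for all $\varphi\in\mathcal T_{v'}$. This contradicts Lemma~\ref{lem:rad}.

(iii) Suppose that $m(v,t)=O(t^{-\kappa})$. We may assume $\kappa_p<\kappa\le1$. Let $v\le u<u+\gamma<2$. Divide $[T,2T]$ into at most $J(u;[T,2T])+1$ intervals $I$ with $J(u;I)\le1$. H\"older's inequality and Lemma~\ref{lem:ext} give
\[
J(u+\gamma;I)\le C_\gamma T^{1-\sigma/3-\sigma\kappa}=C_\gamma T^{-c},\qquad c=\sigma(\kappa-\kappa_p)>0 .
\]
Hence
\[
J(u+\gamma;[T,2T])\le C_\gamma T^{-c}\big(J(u;[T,2T])+1\big).
\]
Start from $J(v;[T,2T])\le N^\sigma T$. For any $v'\in(v,2)$, finitely many steps give $J(v';[T,2T])=O(T^{-c})$. Summing over dyadic intervals shows that Lemma~\ref{lem:rad} applies at the speed $v'$. Its conclusion contradicts (\ref{rad}), because $m(v',t)\to0$.
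\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Nonzero finitely supported data are dense in $\ell^2_d$. Let $p\ge5$ and let $a$ be such a datum. On the unit ball around $a$ in $\ell^2_d$, (\ref{A}) holds with a single $A$. By Lemmas~\ref{lem:fill} and \ref{lem:front}, there is $v<2$ such that $\int_0^\infty b(v,t)^6dt$ is bounded on this ball. For $\varphi\in\mathcal T_v$ and $t\ge1$, the modulus of (\ref{dR}) is at most
\[
N\,b(v,t)^{2\sigma-1}\|U(t)\varphi\|_{\ell^\infty}+Ct^{-2}\le Cb(v,t)^6t^{-1/3}+Ct^{-2}.
\]
So the limit in (\ref{rad}) is uniform on the ball, and $\mathcal R_\varphi$ is continuous there. Choose $\varphi$ as in Lemma~\ref{lem:rad}. Then $\mathcal R_\varphi\ne0$ near $a$, and (\ref{rad}) gives the lower bound on this neighbourhood.

Let $p\le4$. For each integer $l\ge1$, the set of data with $\sup_{t\ge l}t^{\kappa_p+1/l}m(1,t)>l$ is open. It is dense by Theorem~\ref{thm:ball}. The intersection of these sets has the required property.
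\end{proof}

\section{Generalizations}\label{sec:gen}

\subsection{Multidimensional lattices}

Consider (\ref{dnls}) on $\Z^D$ with the nearest-neighbour Laplacian. Define $Q_d$ with the weight $(1+|n|^2)^d$. Define $E_\mu$, $m$, $b$, $P_\pm$, $\mathcal T_v$, (\ref{S}) and (\ref{A}) using only the first coordinates $n_1$ and $\xi_1$.

\begin{theorem}\label{thm:multi}
Theorem~\ref{thm:exp} holds on $\Z^D$ for all $D\ge1$ and $p\ge2$. Theorem~\ref{thm:ball}(i) and the first assertion of Theorem~\ref{thm:gen} hold whenever $(p-1)D>3$. For $p=2$, Theorem~\ref{thm:ball}(iii) holds for $\kappa>1/3$ if $D=2$, and for $\kappa>0$ if $D=3$.
\end{theorem}

\begin{proof}
Write $U(t)=U_1(t)U_\perp(t)$. The transverse group $U_\perp$ is unitary and commutes with all operators acting on $n_1$. Hence (\ref{Eup}) and (\ref{ker}) are unchanged.

In Section~\ref{sec:exp}, sum over $n_1$ only and apply $U_\perp(-t)$, so that $\Phi$ and $\Psi$ take values in $\ell^2(\Z^{D-1})$. Then (\ref{Phi}) holds, and so does (\ref{Psi}), since $\|F(y)\|\le\|y\|^r$ on each slice. Apply Lemma~\ref{lem:div} to the scalar products with the unit vector along $\Phi(t_0,\zeta_0)$. This proves Theorem~\ref{thm:exp}. In Lemma~\ref{lem:rapid}, take $g=U_1(-\alpha)U_\perp(-t)f$. In Lemma~\ref{lem:front}, let $\nabla$ act on $n_1$ and sum the telescoping inequality over the other coordinates.

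The kernel of $U(t)$ is a product, so it decays like $(1+|t|)^{-D/3}$. By the $TT^*$ argument, the exponent $6$ in (\ref{str}) and in Lemma~\ref{lem:ext} can be replaced by $\nu$. We may take $\nu=3$ for $D\ge2$, any $\nu>2$ for $D\ge3$, and $\nu=2$ for $D\ge4$. The proof of (i) uses only $2\le\nu<2\sigma$, and the proof of openness uses only $\nu\le2\sigma-1$. So $\nu=3$ settles $D\ge2$, $p\ge3$. For $p=2$, the proof of (iii) gives the range $\kappa>1-2/\nu$.

There remains $p=2$, $D\ge4$, where we take $\nu=2$. The multipliers of $P_\pm$ have total variation at most $2$. Van der Corput's lemma therefore bounds the kernels of $U(t)$ and $U(t)P_\pm$ by $C(1+|t|)^{-4/3}$, uniformly in $v$ and $\gamma$. By interpolation with the $\ell^2$ bound, their norms from $\ell^{10/9}$ to $\ell^{10}\subset\ell^\infty$ are at most $C(1+|t|)^{-16/15}$, which is integrable. Also,
\[
\|F(y)\|_{\ell^{10/9}}\le\|y\|^{9/5}\|y\|_{\ell^\infty}^{6/5}.
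\]
If $b(u,\cdot)\le\eta$ on $I=[t_0,T]$, then (\ref{enss}), (\ref{ker}) and Young's inequality give
\[
\|b(u+\gamma,\cdot)\|_{L^2(I)}\le C\eta^{1/5}\|b(u,\cdot)\|_{L^2(I)}+C\gamma^{-8}.
\]
For small $\eta$, the iteration in Lemma~\ref{lem:fill} now bounds $\int b(v,t)^2dt$.

In Lemma~\ref{lem:front}, the norms $Y_\infty$ and $Y_2$ of $\tilde q$ in $L^\infty\ell^\infty$ and $L^2\ell^\infty$ satisfy
\[
Y_\infty\le C\delta^{1/8}+CY_\infty^{6/5},\qquad Y_2\le C+CY_\infty^{1/5}Y_2 .
\]
So $Y_\infty$ is small and $Y_2$ is bounded, which is all that the comparison with $q$ requires. In Lemma~\ref{lem:rad}, the argument given for $p\ge4$ applies with the power $2$ in place of $6$, and still yields $y_{l+1}\le Cy_l^2$. Finally, (\ref{dR}) is $O(N^{3/2}t^{-4/3})$, so $\mathcal R_\varphi$ is continuous.
\end{proof}

\subsection{Dissipation and saturable nonlinearity}

The proofs of Theorem~\ref{thm:exp} and Theorem~\ref{thm:ball}(iii) use only that $F_n=V_n(t)q_n$, with $V_n$ real and $|V_n|\le|q_n|^{2\sigma}$. They therefore apply to two further models considered in \cite{PKP}.

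First, let $u$ solve (\ref{dnls}) with $i\Gamma u_n$, $\Gamma>0$, added to the left side. Then $q=e^{\Gamma t}u$ solves (\ref{dnls}) with $\chi$ replaced by $\chi e^{-2\sigma\Gamma t}$. Assume (\ref{S}) and $0<\mu<\mu_*$. Theorem~\ref{thm:exp} and (\ref{Eup}) show that
\[
\sup_{t\ge0}\|e^{\mu n}u(t)\|<\infty\quad\text{if and only if}\quad2\sinh\mu\le\Gamma .
\]

Second, take the saturable nonlinearity $\chi|q_n|^2q_n/(B_0+B_1|q_n|^2)$ with $B_0,B_1>0$. Theorem~\ref{thm:exp} and Theorem~\ref{thm:ball}(iii) hold as for $p=2$, with $N^\sigma$ replaced by $N/B_0$ in (\ref{S}).

\section{Conclusion}

The localization established in \cite{PKP} holds on every finite time interval, but for strongly localized data and for generic data it is not uniform in time. A pulse whose tail is sufficiently steep in terms of $N$ always spreads, whatever its size and the sign of the nonlinearity. When $(p-1)D>3$, its moments have exactly the order $t^{2d}$.

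For the chain with $p\le4$, our lower bounds on $Q_d$ hold only along a sequence of times, and for $p=2,3$ they miss the ballistic exponent by $\kappa_p+\epsilon$. We have not proved the two-sided law in these cases. Nor does the argument, which is by contradiction, say how large the radiated fraction is.

\begin{thebibliography}{99}
\bibitem{PKP} P. Pacciani, V. V. Konotop, G. Perla Menzala, Physica D {\bf 204}, 122 (2005); arXiv:nlin/0504039.
\bibitem{KY} N. I. Karachalios, A. N. Yannacopoulos, J. Differential Equations {\bf 217}, 88 (2005).
\bibitem{NP} G. M. N'Gu\'er\'ekata, A. Pankov, Appl. Anal. {\bf 89}, 1513 (2010).
\bibitem{V} A. Vuoksenmaa, {\em Dynamics of the infinite discrete nonlinear Schr\"odinger equation}, arXiv:2303.06325.
\bibitem{RS} C. Radin, B. Simon, J. Differential Equations {\bf 29}, 289 (1978).
\bibitem{MA} R. S. MacKay, S. Aubry, Nonlinearity {\bf 7}, 1623 (1994).
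\bibitem{SK} A. Stefanov, P. G. Kevrekidis, Nonlinearity {\bf 18}, 1841 (2005).
\bibitem{MP} A. Mielke, C. Patz, Appl. Anal. {\bf 89}, 1493 (2010).
\bibitem{KEDS} P. G. Kevrekidis, J. A. Espinola-Rocha, Y. Drossinos, A. Stefanov, Phys. Lett. A {\bf 372}, 2247 (2008); arXiv:0711.1895.
\bibitem{KKFA} G. Kopidakis, S. Komineas, S. Flach, S. Aubry, Phys. Rev. Lett. {\bf 100}, 084103 (2008).
\bibitem{MT} M. I. Molina, G. P. Tsironis, Physica D {\bf 65}, 267 (1993).
\bibitem{JHR} M. Johansson, M. H\"ornquist, R. Riklund, Phys. Rev. B {\bf 52}, 231 (1995).
\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega, Comm. Math. Phys. {\bf 305}, 487 (2011); arXiv:1010.1906.
\bibitem{JLMP} Ph. Jaming, Yu. Lyubarskii, E. Malinnikova, K.-M. Perfekt, Rev. Mat. Iberoam. {\bf 34}, 949 (2018).
\bibitem{FV} A. Fern\'andez-Bertolin, L. Vega, J. Funct. Anal. {\bf 272}, 4853 (2017); arXiv:1509.08545.
\bibitem{DKM} T. Duyckaerts, C. E. Kenig, F. Merle, Cambridge J. Math. {\bf 1}, 75 (2013).
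\bibitem{H} L. H\"ormander, {\em The Analysis of Linear Partial Differential Operators I} (Springer, Berlin, 1983).
\bibitem{KPV} C. E. Kenig, G. Ponce, L. Vega, Comm. Pure Appl. Math. {\bf 56}, 1247 (2003).
\bibitem{EKPV2} L. Escauriaza, C. E. Kenig, G. Ponce, L. Vega, J. Eur. Math. Soc. {\bf 10}, 883 (2008).
\bibitem{E} V. Enss, Comm. Math. Phys. {\bf 61}, 285 (1978).
\bibitem{GG} M. Giaquinta, E. Giusti, Acta Math. {\bf 148}, 31 (1982).
\bibitem{MM} Y. Martel, F. Merle, J. Math. Pures Appl. {\bf 79}, 339 (2000).
\end{thebibliography}

\end{document}
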